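\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Coupled unitary ensembles]
{Pfaffian correlations for two coupled unitary ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

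\begin{abstract}
We determine all bulk correlation functions of two Haar unitary matrices
joined by an arbitrary coupling whose total transmission is of order one.
They are Pfaffians, with a kernel that is explicit in the transmission
eigenvalues. As a consequence we obtain all correlation functions, and the
level spacing distribution, of the symmetry-breaking crossover from two GUE
blocks to a single GUE.
\end{abstract}

\maketitle

\section{Introduction}
Two classical crossovers of random matrix theory are those from the Gaussian
orthogonal and symplectic ensembles to the Gaussian unitary ensemble (GUE).
In the bulk, and at unit density, both have correlation functions
\begin{equation}\label{Eq_rho}
\rho_k(x_1,\dots,x_k)=\pf_{1\leq i,j\leq k}K(x_i-x_j),\qquad
K(r):=\begin{pmatrix}I(r)&S(r)\\-S(r)&-D(r)\end{pmatrix},
\end{equation}
where $S(r):=\sin(\pi r)/(\pi r)$ and
\begin{equation}\label{Eq_DI}
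D(r):=\int_\delta^1 g(u)\sin(\pi ru)\dd u,\qquad
I(r):=\int_1^\infty\frac{\sin(\pi ru)}{g(u)}\dd u.
\end{equation}
For these two crossovers $\delta=0$ and $g(u)=u^{\pm1}\ee^{\pi^2\tau u^2}$,
with $\tau>0$ measuring the violation of time-reversal symmetry.
The formulae are due to Pandey and Mehta \cite{MP83a,PM83}, who also found the
spacing distributions \cite{MP83b}. Their circular counterparts were given by
Pandey and Shukla \cite{PS91}.

A third crossover, going back to Rosenzweig and Porter \cite{RP60} and Dyson
\cite{Dyson62}, describes the violation of a conservation law such as parity or
isospin. Here two independent blocks are coupled, and two superposed spectra
merge into one. The same problem arises for chaotic systems separated by a
partial barrier \cite{BTU93,MBKST12}. For two GUE blocks with Gaussian coupling
the two-point function was computed by Guhr and Weidenm\"uller \cite{GW90} and
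by Pandey \cite{Pandey95}. Guhr \cite{Guhr96} expressed the $k$-point function
as a $2k$-fold integral of a generating function of the uncoupled ensemble.
To our knowledge, however, no analogue of \eqref{Eq_rho} has been available,
and spacing distributions in such models have been treated by approximation;
see, e.g., \cite{Leitner93}. The closest Pfaffian result we know is that of
Akemann and Nagao \cite{AN11}, which concerns the opposite regime of dominant
off-diagonal blocks. More recently Stone, Yang and Yin \cite{SYY23} located
the transition for deterministically coupled Wigner blocks, and raised the
problem of the statistics at the critical point.

In this paper we solve the two-block crossover in the unitary symmetry class.
We begin with the circular model, for which the coupling may be arbitrary.
Let $1\leq n\leq m$ and $N:=n+m$. Let $U$ be Haar distributed in the
block-diagonal subgroup $\UU(n)\times\UU(m)$ of $\UU(N)$, and fix
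$C\in\UU(N)$. If $C_{12}$ is the upper right $n\times m$ block of $C$, then the
eigenvalues $T_1\geq\dots\geq T_n$ of $C_{12}C_{12}^*$ are called the
transmission eigenvalues. We write the eigenvalues of $UC$ as
$\ee^{2\pi\ii x_j/N}$, where $-N/2<x_j\leq N/2$.

\begin{theorem}\label{Thm_main}
Let $N\to\infty$ with $n$, $m$ and $C$ varying so that
\begin{equation}\label{Eq_hyp}
\frac{m-n}{N}\to\delta<1,\qquad T_a\to t_a\quad(a\geq1),\qquad
\sum_{a=1}^nT_a\to\gamma+\sum_{a\geq1}t_a,
\end{equation}
the last limit being finite and nonzero. Then $\{x_1,\dots,x_N\}$ converges in
distribution to the point process with correlation functions \eqref{Eq_rho},
where
\begin{equation}\label{Eq_g}
g(u)=\ee^{\gamma y(u)}\prod_{a\geq1}\big(1+t_ay(u)\big),\qquad
y(u):=\frac{u^2-1}{1-\delta^2}.
\end{equation}
Moreover, the correlation measures of every order converge vaguely.
\end{theorem}

Note that $\gamma\geq0$ by Fatou's lemma. If $n/N$ is bounded away from $0$,
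and $\sum_aT_a$ is bounded away from $0$ and $\infty$, then every subsequence
has a further subsequence satisfying \eqref{Eq_hyp}. The theorem therefore
gives all limits that occur in this regime. Each $t_a$ represents a single
channel between the blocks, while $\gamma$ accounts for a large number of
weak channels. Only the latter is present in the classical Hermitian model,
to which we turn next.

By a Wigner matrix of size $n$ we mean $n^{-1/2}$ times a Hermitian matrix
whose diagonal entries are i.i.d.\ with variance $1$, and whose entries above
the diagonal have i.i.d.\ real and imaginary parts with variance $1/2$.
All of these variables are independent, centred and subgaussian, with laws not
depending on $n$. Throughout, $G$ is an $N\times N$ GUE matrix with
$\E\abs{G_{ij}}^2=1$, independent of everything else.

\begin{theorem}\label{Thm_Herm}
Let $W_1$ and $W_2$ be independent Wigner matrices of sizes $n$ and $m$, where
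$N\to\infty$ and $(m-n)/N\to\delta<1$. Fix $\tau>0$ and $E_0\in(-2,2)$, and put
$\varrho:=(4-E_0^2)^{1/2}/(2\pi)$. Then the eigenvalues of
\[
N\varrho\,(W_1\oplus W_2-E_0)+\tau^{1/2}G
\]
converge in distribution to the point process with correlation functions
\eqref{Eq_rho}, where $g(u)=\ee^{\pi^2\tau(u^2-1)}$.
\end{theorem}

A constant factor in $g$ does not affect \eqref{Eq_rho}. For equal blocks the
third crossover thus corresponds to $g(u)=u^0\ee^{\pi^2\tau u^2}$, midway
between the two of Pandey and Mehta. We do not treat real symmetric blocks,
more than two blocks, or deterministic couplings in the Hermitian model.

For the limit process in either theorem let $E(s)$ be the probability that an
interval of length $s$ is empty, so that $E''(s)$ is the density of level
spacings. For a function $\Psi$ write
$\Psi_\pm(x,x'):=\Psi(x-x')\pm\Psi(x+x')$.

\begin{corollary}\label{Cor}
As a Fredholm determinant on the interval $(0,s/2)$,
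\begin{equation}\label{Eq_gap}
E(s)=\det\left(1-\begin{pmatrix}S_+&I_-\\D_+&S_-\end{pmatrix}\right).
\end{equation}
If $\gamma>0$ or $t_2>0$ then, as $r\downarrow0$,
\[
\rho_2(0,r)\sim\pi^2r^2\bigg(\frac13+\int_\delta^1ug(u)\dd u
\int_1^\infty\frac{u\dd u}{g(u)}\bigg),
\]
whereas for a single channel, $\gamma=t_2=0$,
\[
\rho_2(0,r)\sim\frac{\pi^2(1-\delta^2)^2(2-t_1)}{4t_1}\,r^2\log\frac1r.
\]
\end{corollary}

Section~\ref{Sec_pre} collects what we need about characters and spherical
functions. The average of a character at $UC$ vanishes unless its exponents
occur in opposite pairs, and in Section~\ref{Sec_fact} we show that the
surviving averages factorise asymptotically. In Section~\ref{Sec_proofs} we
prove that exactly factorised averages give Pfaffians for finite $N$.
Theorem~\ref{Thm_main} follows by comparison, after which we deduce
Theorem~\ref{Thm_Herm} and Corollary~\ref{Cor}.

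\section{Characters and spherical functions}\label{Sec_pre}
\subsection{Characters and fermions}
Let $\Lat:=\Z+(N-1)/2$ and $F:=\{p\in\Lat:\abs p<N/2\}$, so that $\abs F=N$.
For $P=\{p_1>\dots>p_N\}\subset\Lat$ define the alternant
\[
a_P:=\det_{1\leq i,j\leq N}\big(\ee^{2\pi\ii p_jx_i/N}\big).
\]
By Weyl's formula the irreducible characters of $\UU(N)$ are the ratios
$\chi_P:=a_P/a_F$. They form a basis for the symmetric Laurent polynomials in
the eigenvalues.

Consider the exterior algebra on orthonormal vectors $v_p$ for $p\in\Lat$, and
write $|P\rangle:=v_{p_1}\wedge\dots\wedge v_{p_N}$. Let $\psi_p^*$ be left
multiplication by $v_p$, and $\psi_p$ its adjoint. Given trigonometric
polynomials $\varphi_i(x)=\sum_{r\in\Z}c_i(r)\ee^{2\pi\ii rx/N}$ for
$1\leq i\leq k$, put
\[
\Sigma(\varphi):=\sum_{\text{$j_1,\dots,j_k$ distinct}}
\varphi_1(x_{j_1})\cdots\varphi_k(x_{j_k}).
\]
Multiplying an alternant by $\Sigma(\varphi)$ shifts the exponents in $k$
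distinct columns. Under the identification of $a_P$ with $|P\rangle$ this is
the operator
\begin{equation}\label{Eq_op}
\sum_{p,q\in\Lat^k}\bigg(\prod_{i=1}^kc_i(p_i-q_i)\bigg)\Psi_{p,q},\qquad
\Psi_{p,q}:=\psi^*_{p_1}\cdots\psi^*_{p_k}\psi_{q_k}\cdots\psi_{q_1}.
\end{equation}
We also need Wick's theorem; see, e.g., \cite{AZ13}. If $b_1,\dots,b_{2k}$ are
linear combinations of the $\psi_p$ and $\psi_p^*$, then
$\langle F|b_1\cdots b_{2k}|F\rangle$ is the Pfaffian of the skew-symmetric
matrix with entries $\langle F|b_ib_j|F\rangle$ for $i<j$.

\subsection{Spherical functions}
Put $\nu:=m-n$. We call an $N$-element set $P\subset\Lat$ spherical if $P=-P$
and $P$ contains every $p\in\Lat$ with $\abs p<\nu/2$. Equivalently, the
highest weight of $\chi_P$ has the form
$(\mu_1,\dots,\mu_n,0^\nu,-\mu_n,\dots,-\mu_1)$ for a partition $\mu$.
Such a set is determined by
\[
P^+:=\{p\in P\setminus F:p>0\}\quad\text{and}\quad
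P^-:=\{q\in F\setminus P:q>0\}.
\]
These have equal size, and $\nu/2<q<N/2<p$ for $q\in P^-$ and $p\in P^+$.

By the Cartan--Helgason theorem \cite[\S12.3]{GW09}, the unitary representation
$\pi_P$ with character $\chi_P$ has a unit vector $v$ fixed by
$\UU(n)\times\UU(m)$ if and only if $P$ is spherical, and $v$ is then unique up
to a scalar. The associated spherical function is
$\omega_P(C):=\langle v,\pi_P(C)v\rangle$. Since $\E\pi_P(U)$ is the orthogonal
projection onto the fixed vectors,
\begin{equation}\label{Eq_vanish}
\E\chi_P(UC)=\begin{cases}\omega_P(C)&\text{if $P$ is spherical},\\
0&\text{otherwise}.\end{cases}
\end{equation}
Write the $n$ largest elements of a spherical set as $l_i+(\nu+1)/2$, so that
$l_1>\dots>l_n\geq0$ are integers. The formula of Berezin and Karpelevich
\cite{BK58} (see \cite{Camporesi06,Hoogenboom82}) states that
\begin{equation}\label{Eq_BK}
\omega_P(C)=c_P\,\frac{\det_{1\leq i,j\leq n}(R_{l_i}(T_j))}
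{\prod_{i<j}(T_i-T_j)},
\end{equation}
where $R_l(T):={}_2F_1(-l,l+\nu+1;\nu+1;T)$. The right-hand side is a
polynomial in $T_1,\dots,T_n$, and the constant $c_P$ is such that it equals
$1$ at the origin.

\subsection{An auxiliary expansion}
We use the standard notation $h_r$, $p_r$ and $s_\kappa$ for complete, power
sum and Schur symmetric functions \cite{Macdonald95}, and $\ell(\kappa)$ for
the length of a partition $\kappa$. Alphabets are written additively, with
differences defined by $p_r[A-B]:=p_r[A]-p_r[B]$. Set
\[
y_l:=\frac{(l+(\nu+1)/2)^2-N^2/4}{nm},
\]
and form the alphabets $Y:=y_{l_1}+\dots+y_{l_n}$ and
$Y_r:=y_0+\dots+y_{r-1}$. The following is a determinantal form of the
binomial formula for Jacobi polynomials used in \cite{OO06}.

\begin{lemma}\label{Lem_binom}
For spherical $P$ we have the finite expansion
$\omega_P(C)=\sum_{\ell(\kappa)\leq n}(-1)^{\abs\kappa}b_\kappa
s_\kappa(T_1,\dots,T_n)$, where
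\[
b_\kappa=\prod_{(i,j)\in\kappa}\frac{nm}{(n+j-i)(m+j-i)}\,
\det_{1\leq i,j\leq\ell(\kappa)}\big(h_{\kappa_i-i+j}[Y-Y_{\kappa_i+n-i}]\big).
\]
\end{lemma}
\begin{proof}
Since $(l-j)(l+j+\nu+1)=nm(y_l-y_j)$,
\[
R_l(T)=\sum_{r\geq0}\frac{(-nmT)^r}{r!\,(\nu+1)_r}\prod_{j=0}^{r-1}(y_l-y_j).
\]
Insert this in \eqref{Eq_BK} and apply the Cauchy--Binet formula, writing the
summation indices as $r_i=\kappa_i+n-i$. The determinant in the $T_j$ produces
$s_\kappa(T_1,\dots,T_n)$. For all nonnegative integers $e_1,\dots,e_n$ the
Jacobi--Trudi identity \cite[\S I.3]{Macdonald95} gives
\[
\frac{\det(y_{l_j}^{e_i})}{\prod_{i<j}(y_{l_i}-y_{l_j})}
=\det\big(h_{e_i-n+j}[Y]\big),
\]
and hence, by linearity in each row,
\[
\frac{\det\big(\prod_{e=0}^{r_i-1}(y_{l_j}-y_e)\big)}
{\prod_{i<j}(y_{l_i}-y_{l_j})}
=\det_{1\leq i,j\leq n}\big(h_{r_i-n+j}[Y-Y_{r_i}]\big).
\]
Rows with $i>\ell(\kappa)$ on the right are unitriangular, so the determinant
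may be truncated. Finally, $r_i!\,(\nu+1)_{r_i}$ equals
$(n-i)!\,(\nu+1)_{n-i}$ times $\prod_{j=1}^{\kappa_i}(n+j-i)(m+j-i)$.
Normalising the constant term to be $1$ gives the claim.
\end{proof}

\section{Asymptotic factorisation}\label{Sec_fact}
For a function $w$ on $\{p\in\Lat:p>\nu/2\}$ which is nonzero for $p>N/2$, and
a spherical set $P$, define
\[
w_P:=\frac{\prod_{q\in P^-}w(q)}{\prod_{p\in P^+}w(p)}.
\]
In this section we show that $\omega_P(C)$ has this form in the limit.
When $\nu$ is constant and only a fixed number of the $T_a$ are nonzero, this
is contained in the work of Okounkov and Olshanski \cite{OO06}. We need both
to grow. The passage from Taylor coefficients to values by means of positive
definiteness is their method \cite{OO98,OO06}.

\begin{proposition}\label{Prop_fact}
Assume \eqref{Eq_hyp} and let $w(p):=g(2p/N)$, with $g$ as in \eqref{Eq_g}.
For fixed $k$ and $L$ we have $\omega_P(C)-w_P\to0$, uniformly over spherical
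sets $P\subset[-LN,LN]$ with $\abs{P^+}\leq k$.
\end{proposition}
\begin{proof}
By compactness it suffices to consider a sequence of sets with
$P^+=\{p_1,\dots,p_d\}$ and $P^-=\{q_1,\dots,q_d\}$, where $d$ is fixed,
$2p_i/N\to u_i\geq1$ and $2q_i/N\to v_i\in[\delta,1]$. Since $g$ is continuous,
and $g\geq1$ on $[1,\infty)$, we must show that
\begin{equation}\label{Eq_goal}
\omega_P(C)\to\prod_{i=1}^d\frac{g(v_i)}{g(u_i)}.
\end{equation}

We first take the limit of the coefficients in Lemma~\ref{Lem_binom}.
In $Y-Y_n$ all letters cancel except those coming from $P^+$ and $P^-$.
As $4nm=N^2-\nu^2$, this difference converges letter by letter to
\[
Z:=y(u_1)+\dots+y(u_d)-y(v_1)-\dots-y(v_d).
\]
For a fixed integer $c$ the difference $Y_n-Y_{n+c}$ consists of $\abs c$
letters, each of which is $O(1/N)$. Thus for every fixed partition $\kappa$,
\begin{equation}\label{Eq_coef}
b_\kappa\to\det\big(h_{\kappa_i-i+j}[Z]\big)=s_\kappa[Z].
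\end{equation}

Now write $T_a=\sin^2\alpha_a$ and $t_a=\sin^2\beta_a$ with
$\alpha_a,\beta_a\in[0,\pi/2]$. We have $\alpha_a^2=T_a+O(T_a^2)$, and
$T_a=O(1/a)$ uniformly in $N$. By dominated convergence,
\begin{equation}\label{Eq_angles}
\sum_a\alpha_a^2\to\gamma+\sum_a\beta_a^2,\qquad
\sum_a\alpha_a^{2j}\to\sum_a\beta_a^{2j}\quad(j\geq2).
\end{equation}
For real $\sigma$ let $C(\sigma)$ rotate the plane of the $a$th and $(n+a)$th
coordinates through the angle $\sigma\alpha_a$, for each $1\leq a\leq n$.
This is a one-parameter subgroup of $\UU(N)$, and the transmission eigenvalues
of $C(\sigma)$ are $\sin^2(\sigma\alpha_a)$. Consequently
\[
\Phi_N(\sigma):=\omega_P(C(\sigma))=\langle v,\pi_P(C(\sigma))v\rangle
\]
is the characteristic function of a finitely supported probability measure
on $\R$, and $\Phi_N(1)=\omega_P(C)$.

By Lemma~\ref{Lem_binom}, the coefficient of $\sigma^j$ in $\Phi_N$ is, for
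$n\geq j$, a fixed polynomial in the $b_\kappa$ with $\abs\kappa\leq j/2$ and
in finitely many of the power sums in \eqref{Eq_angles}. By \eqref{Eq_coef},
\eqref{Eq_angles} and the Cauchy identity, $\Phi_N$ therefore converges as a
formal power series in $\sigma$ to
\[
\exp\bigg(-\gamma\sigma^2p_1[Z]+\sum_{r\geq1}\frac{(-1)^r}{r}p_r[Z]
\sum_{a\geq1}\sin^{2r}(\sigma\beta_a)\bigg).
\]
This is the Taylor series of
\[
\Phi(\sigma):=\prod_{i=1}^d\bigg(\ee^{\gamma\sigma^2(y(v_i)-y(u_i))}
\prod_{a\geq1}\frac{1+y(v_i)\sin^2(\sigma\beta_a)}
{1+y(u_i)\sin^2(\sigma\beta_a)}\bigg).
\]
The function $\Phi$ is meromorphic since $\sum_a\beta_a^2<\infty$, and has no
real poles since $y(u_i)\geq0$.

The moments of our probability measures thus converge to a sequence whose
exponential generating function has positive radius of convergence. By the
method of moments the measures converge weakly, and the characteristic
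function of the limit is analytic in a strip about $\R$. It agrees with $\Phi$
near the origin, and hence on all of $\R$. In particular
$\Phi_N(1)\to\Phi(1)$, which is \eqref{Eq_goal}.
\end{proof}

\section{Pfaffian correlation functions}\label{Sec_proofs}
We now sum the character expansion with $w_P$ in place of $\omega_P(C)$, and
then prove the results of the introduction.

\subsection{A finite analogue of Theorem~\ref{Thm_main}}
Let $w$ be as in the previous section, and assume that
$\sum_{p>N/2}\abs{w(p)}^{-1}<\infty$. Define a linear functional
$\mathcal E_w$ on symmetric Laurent polynomials by $\mathcal E_w\chi_P:=w_P$
for spherical $P$, and $\mathcal E_w\chi_P:=0$ otherwise. Let $K_N$ be the
matrix $K$ of \eqref{Eq_rho} with $S$, $D$ and $I$ replaced by
\begin{gather*}
S_N(r):=\frac1N\sum_{p\in F}\cos\frac{2\pi pr}{N},\qquad
D_N(r):=\frac2N\sum_{\nu/2<p<N/2}w(p)\sin\frac{2\pi pr}{N},\\
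I_N(r):=\frac2N\sum_{p>N/2}\frac1{w(p)}\sin\frac{2\pi pr}{N},
\end{gather*}
where $p$ always runs over $\Lat$.

\begin{theorem}\label{Thm_finite}
The Pfaffian $\pf_{i,j}K_N(x_i-x_j)$ has period $N$ in each variable, and
\[
\mathcal E_w\Sigma(\varphi)=\int_{[-N/2,N/2]^k}\prod_{i=1}^k\varphi_i(x_i)
\pf_{1\leq i,j\leq k}K_N(x_i-x_j)\dd x_1\cdots\dd x_k.
\]
\end{theorem}

For example, let $C$ be Brownian motion on $\UU(N)$ at time $t$, independent
of $U$ and normalised so that $\E\pi_P(C)$ is the scalar
$\exp(-\frac t2(\sum_{p\in P}p^2-\sum_{p\in F}p^2))$. Then
$\E\omega_P(C)=w_P$ with $w(p)=\ee^{tp^2}$. In this case the eigenvalues of
$UC$ form a Pfaffian process for all $n$ and $m$.

\begin{proof}[Proof of Theorem~\ref{Thm_finite}]
Define
\[
X:=\sum_{p>N/2}\frac{\psi_{-p}\psi_p}{w(p)}
+\sum_{\nu/2<q<N/2}w(q)\,\psi_q^*\psi_{-q}^*.
\]
The summands commute and square to zero, and $X$ is locally nilpotent.
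Each summand deletes or inserts a pair of opposite exponents. Therefore, for an
$N$-element set $P$, the matrix element $\langle F|\ee^X|P\rangle$ vanishes
unless $P$ is spherical. If $P$ is spherical then
\[
|P\rangle=(-1)^{n\nu}\prod_{p\in P,\;p>\nu/2}(\psi_p^*\psi_{-p}^*)\,
v_{(\nu-1)/2}\wedge\dots\wedge v_{(1-\nu)/2}.
\]
The sign is the same for $P$ as for $F$, so that
$\langle F|\ee^X|P\rangle=w_P$. Writing
$\langle b\rangle:=\langle F|\ee^Xb|F\rangle$, we obtain from \eqref{Eq_op} that
\begin{equation}\label{Eq_Ew}
\mathcal E_w\Sigma(\varphi)=\sum_{p,q\in\Lat^k}\langle\Psi_{p,q}\rangle
\prod_{i=1}^kc_i(p_i-q_i).
\end{equation}

We have $X|F\rangle=0$. Also, if $b$ is one of the $\psi_p$ or $\psi_p^*$, then
$\ee^Xb\,\ee^{-X}=b+[X,b]$ is a linear combination of such operators. Wick's
theorem hence applies to $\langle\,\cdot\,\rangle$. The permutation which puts
the factors of $\Psi_{p,q}$ in the order
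$\psi^*_{p_1},\psi_{q_1},\psi^*_{p_2},\psi_{q_2},\dots$ is even, so
\begin{equation}\label{Eq_Wick}
\langle\Psi_{p,q}\rangle=\pf_{1\leq i,j\leq k}\begin{pmatrix}
\langle\psi^*_{p_i}\psi^*_{p_j}\rangle&\langle\psi^*_{p_i}\psi_{q_j}\rangle\\
-\langle\psi^*_{p_j}\psi_{q_i}\rangle&\langle\psi_{q_i}\psi_{q_j}\rangle
\end{pmatrix}.
\end{equation}
By the definition of $X$, the only entries that can be nonzero are
\begin{alignat*}{2}
\langle\psi_p^*\psi_p\rangle&=1&&\text{for $\abs p<N/2$},\\
\langle\psi_p^*\psi_{-p}^*\rangle&=\sgn(p)/w(\abs p)&&\text{for $\abs p>N/2$},\\
\langle\psi_q\psi_{-q}\rangle&=-\sgn(q)\,w(\abs q)\qquad
&&\text{for $\nu/2<\abs q<N/2$}.
\end{alignat*}
In \eqref{Eq_Ew} substitute
\[
c_i(p_i-q_i)=\frac1N\int_{-N/2}^{N/2}\varphi_i(x_i)\,
\ee^{-2\pi\ii p_ix_i/N}\ee^{2\pi\ii q_ix_i/N}\dd x_i.
\]
The sum over $p$ and $q$ converges absolutely under the integral, and has
period $N$ in each $x_i$ because $p_i-q_i\in\Z$. By multilinearity it may be
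carried out in each entry of \eqref{Eq_Wick}. The result is the Pfaffian with
blocks
\[
\begin{pmatrix}-\ii I_N(x_i-x_j)&S_N(x_i-x_j)\\
-S_N(x_i-x_j)&-\ii D_N(x_i-x_j)\end{pmatrix}.
\]
Multiplying the odd rows and columns by $\ee^{\pi\ii/4}$ and the even ones by
$\ee^{-\pi\ii/4}$ preserves the Pfaffian and turns these blocks into
$K_N(x_i-x_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_main}}
Take $w(p)=g(2p/N)$. For $u\geq1$ the function $g$ is increasing and
$g(u)\geq1+(\gamma+\sum_at_a)y(u)$, so $1/g(u)=O(u^{-2})$. It follows that
Theorem~\ref{Thm_finite} applies, and that the Riemann sums $K_N(r)$ are
bounded uniformly in $N$ and $r$ and converge pointwise to $K(r)$.

Let $f_1,\dots,f_k$ be Schwartz functions whose Fourier transforms
$\hat f_i(\xi):=\int f_i(x)\ee^{-2\pi\ii\xi x}\dd x$ are supported in
$[-L,L]$. By Poisson summation $\varphi_i(x):=\sum_{j\in\Z}f_i(x+jN)$ is a
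trigonometric polynomial with coefficients $c_i(r)=\hat f_i(r/N)/N$.
Theorem~\ref{Thm_finite} and dominated convergence give
\begin{equation}\label{Eq_limit}
\mathcal E_w\Sigma(\varphi)
=\int_{\R^k}\prod_if_i(x_i)\pf_{i,j}K_N(x_i-x_j)\dd x
\to\int_{\R^k}\prod_if_i(x_i)\,\rho_k(x)\dd x.
\end{equation}

We claim that $\E\Sigma(\varphi)$ has the same limit. By \eqref{Eq_op} and
\eqref{Eq_vanish},
\begin{equation}\label{Eq_error}
\big\lvert\E\Sigma(\varphi)-\mathcal E_w\Sigma(\varphi)\big\rvert
\leq N^{-k}\prod_i\norm{\hat f_i}_\infty\sum_{p,q}\abs{\omega_P(C)-w_P}.
\end{equation}
Here the sum is over those $p,q\in\Lat^k$ for which $\abs{p_i-q_i}\leq LN$ and
$\Psi_{p,q}|F\rangle=\pm|P\rangle$ with $P$ spherical. For such a term each
$q_i$ lies in $F$, so all $2k$ indices lie in $[-(L+1)N,(L+1)N]$, and
$\abs{P^+}\leq k$. For any $c\geq0$, the number of indices of absolute value
$c$ has the parity of
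\[
\abs{P\cap\{c,-c\}}-\abs{F\cap\{c,-c\}}.
\]
This is even, because $P$ and $F$ are symmetric sets of the same size. The $2k$
indices can thus be matched in pairs of equal absolute value, and the sum in
\eqref{Eq_error} has $O(N^k)$ terms. Proposition~\ref{Prop_fact} now proves
the claim.

It remains to change test functions. Let $\mu_N$ be the expected counting
measure of the points $(x_{j_1},\dots,x_{j_k})+N\Z^k$ with $j_1,\dots,j_k$
distinct. On $(-N/2,N/2)^k$ this is the $k$th correlation measure, and
$\E\Sigma(\varphi)=\int\prod_if_i\dd\mu_N$. Choose a strictly positive Schwartz
function $f$ with $\hat f$ compactly supported, for instance the convolution
of a Gaussian with $\abs{f_0}^2$, where $0\neq\hat f_0\in C_c^\infty(\R)$.
Taking $f_i(x)=f(x)\ee^{\ii\xi_ix}$ in \eqref{Eq_limit}, L\'evy's continuity
theorem shows that the finite measures $\prod_if(x_i)\dd\mu_N$ converge weakly
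to $\prod_if(x_i)\rho_k(x)\dd x$. Hence $\mu_N\to\rho_k(x)\dd x$ vaguely.

Finally, Hadamard's inequality gives $\rho_k\leq(ck)^{k/2}$ for a constant $c$.
The moments of any linear statistic with a continuous, compactly supported test
function therefore converge to those of a law with an everywhere finite moment
generating function. By the method of moments the point processes converge in
distribution, and the limit is the unique process with correlation functions
$\rho_k$. \qed

\subsection{Proof of Theorem~\ref{Thm_Herm}}
We first show that the effect of adding $\tau^{1/2}G$ is local, up to a
translation. The argument uses the entire functions of Katori and Tanemura
\cite{KT10}; see also \cite{AW15} for microscopic limits of Stieltjes
transforms. For a finite multiset $\xi^N=\{\xi_1,\dots,\xi_N\}\subset\R$ put
\[
M_N(z):=\sum_{j=1}^N\frac1{\xi_j-z},\qquad
B_N:=\sup_{r\geq1}\frac{\abs{\{j:\abs{\xi_j}\leq r\}}}{r}.
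\]

\begin{lemma}\label{Lem_local}
Let $\xi^N$ be random, and suppose that
\begin{enumerate}
\item $\xi^N$ converges in distribution to a point process $\xi$;
\item the sequence $B_N$ is tight;
\item for some $c\in\R$ and every $\varepsilon>0$,
\[
\lim_{L\to\infty}\limsup_{N\to\infty}
\mathbb P\big(\abs{M_N(\ii L)-c-\pi\ii}>\varepsilon\big)=0.
\]
\end{enumerate}
Then the eigenvalues of $\operatorname{diag}(\xi^N)+\tau^{1/2}G+c\tau$ converge
in distribution to a limit which depends only on $\tau$ and the law of $\xi$.
\end{lemma}
\begin{proof}
Let $\phi(z):=(2\pi\tau)^{-1/2}\ee^{-z^2/(2\tau)}$, and let $\Gamma$ be the
positively oriented boundary of the strip $\abs{\im z}<1$. Given $\xi^N$, the
eigenvalues of $\operatorname{diag}(\xi^N)+\tau^{1/2}G$ form a determinantal
process \cite{BH96,Johansson01,KT10} with kernel
\begin{equation}\label{Eq_BH}
\frac1{2\pi\ii}\int_\Gamma\int_\R\phi(z-x)\phi(s)\,
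\frac{f_N(x'+\ii s)-f_N(z)}{(x'+\ii s-z)f_N(z)}\dd s\dd z.
\end{equation}
Here, with $\zeta_j:=(z-\ii)/(\xi_j-\ii)$,
\[
f_N(z):=\prod_{j}\frac{z-\xi_j}{\ii-\xi_j}
=\ee^{-(z-\ii)M_N(\ii)}\prod_j(1-\zeta_j)\ee^{\zeta_j}.
\]

Suppose first that the $\xi^N$ are deterministic, that $\xi^N\to\xi$ vaguely
and $M_N(\ii)\to M$, and that $B_N$ is bounded. Put $r:=2+\abs z$. The points
with $\abs{\xi_j}>R\geq2r$ contribute $O(r^2/R)$ to the logarithm of the last
product. Hence $f_N$ converges locally uniformly to an entire function $f$
determined by $\xi$ and $M$. There are $O(r)$ points with $\abs{\xi_j}\leq2r$.
For these $\sum_j\abs{\zeta_j}=O(r\log r)$, and
$\abs{1-\zeta_j}\geq1/(3r)$ when $z\in\Gamma$. Thus $\abs{f_N}$ on $\mathbb C$,
and $1/\abs{f_N}$ on $\Gamma$, are at most $\ee^{O(r\log r)}$ uniformly in $N$.
By Cauchy's estimate so is $\abs{f_N'}$, which controls the divided difference
in \eqref{Eq_BH}. The Gaussian factors dominate these bounds, so the kernels
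converge locally uniformly, and the determinantal processes converge in
distribution. Replacing $M$ by $M+c$, with $c$ real, multiplies $f(z)$ by a
constant times $\ee^{-cz}$. On completing the squares in \eqref{Eq_BH} and
shifting the $s$-contour, this replaces $(x,x')$ by $(x+c\tau,x'+c\tau)$ and
multiplies the kernel by $\ee^{c(x-x')}$. In other words, it translates the
limit process by $-c\tau$.

In the random case write $M_N(\ii)-M_N(\ii L)=\sum_j\theta_L(\xi_j)$, where
$\theta_L(x):=(x-\ii)^{-1}-(x-\ii L)^{-1}$ is continuous and $O(x^{-2})$.
By (2) and (3) the sequence $M_N(\ii)$ is tight. By Skorokhod's representation,
any subsequence has a further subsequence along which we may assume that
$(\xi^N,M_N(\ii),B_N)$ converges almost surely, say to $(\xi,M,B)$.
Then $M_N(\ii L)\to M-\sum_{x\in\xi}\theta_L(x)$, and (3) implies that
\[
M-c=\pi\ii+\lim_{L\to\infty}\sum_{x\in\xi}\theta_L(x)
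\]
in probability. The law of $(\xi,M-c)$ is therefore determined by that of
$\xi$. The lemma follows on applying the deterministic case conditionally.
\end{proof}

We apply the lemma to two sequences. For both, $\xi$ is the union of
independent sine processes with densities $(1-\delta)/2$ and $(1+\delta)/2$.
To check (2) we use the bound
\begin{equation}\label{Eq_count}
\abs{\{j:\abs{\xi_j}\leq L\}}\leq2L\im M_N(\ii L).
\end{equation}

The first sequence is the spectrum of $N\varrho(W_1\oplus W_2-E_0)$.
Condition (1) is bulk universality at fixed energy for Hermitian Wigner
matrices \cite{TV11}. Let $m_W$ and $m_{\mathrm{sc}}$ be the Stieltjes
transforms of the empirical spectral measure of a Wigner matrix of size $n$
and of the semicircle law. By \cite[Theorem~2]{CMS15} there is a constant $c_0$
such that, for large $n$,
\[
\mathbb P\big(\abs{m_W(E_0+\ii\eta)-m_{\mathrm{sc}}(E_0+\ii\eta)}
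\geq\varepsilon\big)\leq\frac{c_0}{\varepsilon n\eta}
\]
for all $\varepsilon>0$ and $c_0/n\leq\eta\leq1$. Taking $\eta=L/(N\varrho)$
gives (3) with $c=-E_0/(2\varrho)$. Taking $\varepsilon$ large and summing over
dyadic $L\leq N\varrho$ gives (2) by \eqref{Eq_count}, larger $L$ being trivial.

The second sequence is the spectrum of $NA/\pi$, where
$A:=\ii(1-U)(1+U)^{-1}$ has two independent blocks from the Cauchy ensemble
\cite{Brouwer95}. An eigenvalue $\ee^{\ii\theta}$ of $U$ corresponds to the
eigenvalue $\tan(\theta/2)$ of $A$, so (1) is the classical sine limit of Haar
unitary matrices. Each block has a determinantal spectrum with a projection
kernel and Cauchy one-point density. For such a process the variance of a
linear statistic is at most the integral of the squared modulus of the test
function against the intensity. This gives
\[
\E M_N(\ii L)=\frac{\pi\ii}{1+\pi L/N},\qquad
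\E\abs{M_N(\ii L)-\E M_N(\ii L)}^2\leq\frac\pi L.
\]
Chebyshev's inequality yields (3) with $c=0$, and also (2) by a dyadic sum.

The process \eqref{Eq_rho} is translation invariant. By Lemma~\ref{Lem_local}
it is thus enough to show that the spectrum of $N(A+V)/\pi$, where
$V:=\pi\tau^{1/2}G/N$, has the limit claimed in the theorem. Set
\[
C:=(1+\ii V)(1-\ii V)^{-1}=1+2\ii V-2V^2(1-\ii V)^{-1}.
\]
With probability tending to one $\norm V=O(N^{-1/2})$, and then the last term
has Hilbert--Schmidt norm $O(N^{-1/2})$. By the law of large numbers, the
transmission eigenvalues of $C$ satisfy
\[
T_1\to0,\qquad\sum_aT_a\to\lim\frac{4\pi^2\tau nm}{N^2}=\pi^2\tau(1-\delta^2)
\]
in probability. Theorem~\ref{Thm_main}, applied conditionally on $G$ along
almost surely convergent subsequences, shows that the points $x_j$ of $UC$
converge to the process with $g(u)=\ee^{\pi^2\tau(u^2-1)}$.

To compare the two spectra, let $z:=\tan(\theta/2)\in[-1,1]$ and suppose that
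$\norm V$ is small. Since $U=(1-\ii A)^{-1}(1+\ii A)$,
\[
(1-\ii A)(UC-\ee^{\ii\theta})(1-\ii V)=\ii(1+\ee^{\ii\theta})H(z)(1+zV),
\]
where $H(z):=A+(V-z)(1+zV)^{-1}$. The multiplicity of $\ee^{\ii\theta}$ as an
eigenvalue of $UC$ is hence the nullity of the Hermitian matrix $H(z)$. Now
$H(0)=A+V$ and
\[
H'(z)=-(1+V^2)(1+zV)^{-2}=-1+O(\norm V).
\]
By Weyl's inequalities, the ordered eigenvalues $\lambda_j(z)$ of $H(z)$ have
difference quotients $-1+O(\norm V)$. So each $\lambda_j$ has at most one zero
in $[-1,1]$, it has one if $\abs{\lambda_j(0)}\leq1/2$, and any such zero
equals $\lambda_j(0)(1+O(\norm V))$. On every bounded interval the points
$N\theta/(2\pi)$ of $UC$ are therefore matched with the eigenvalues of
$N(A+V)/\pi$ up to an error tending to zero in probability. \qed

\subsection{Proof of Corollary~\ref{Cor}}
As in \cite{MP83b}, we use the reflection symmetry of the interval.
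Inclusion--exclusion and the bound $\rho_k\leq(ck)^{k/2}$ give
\[
E(s)=\sum_{k\geq0}\frac{(-1)^k}{k!}\int_{[-s/2,s/2]^k}\rho_k(x)\dd x.
\]
Divide $[-s/2,s/2]$ into an even number of intervals of length $\varepsilon$,
with midpoints $z_i$. Let $\mathsf S$, $\mathsf D$ and $\mathsf I$ be the
matrices with entries $\varepsilon S(z_i-z_j)$, $\varepsilon D(z_i-z_j)$ and
$\varepsilon I(z_i-z_j)$. Expanding into principal subpfaffians shows that
$E(s)$ is the limit as $\varepsilon\to0$ of
\[
\pf\begin{pmatrix}-\mathsf I&1-\mathsf S\\\mathsf S-1&\mathsf D\end{pmatrix}
\bigg/\pf\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The matrix $\mathsf S$ preserves the even and the odd vectors, while
$\mathsf D$ and $\mathsf I$ interchange them. The skew form in the numerator
therefore vanishes on the subspace of pairs (even, odd), and on the subspace of
pairs (odd, even). Up to sign, its Pfaffian is the determinant of the block
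joining these subspaces, namely
\[
\det\begin{pmatrix}1-\varepsilon S_+&-\varepsilon I_-\\
\varepsilon D_+&\varepsilon S_--1\end{pmatrix},
\]
with the kernels evaluated at the positive midpoints. Negate the second block
row, and fix the overall sign by the case in which all three kernels are zero.
Since the kernels are continuous, letting $\varepsilon\to0$ gives
\eqref{Eq_gap}.

For the remaining claims, \eqref{Eq_rho} gives
$\rho_2(0,r)=1-S(r)^2+D(r)I(r)$. As $r\downarrow0$ we have
$1-S(r)^2\sim\pi^2r^2/3$ and $D(r)\sim\pi r\int_\delta^1ug(u)\dd u$.
If $\gamma>0$ or $t_2>0$ then $1/g(u)=O(u^{-4})$, and dominated convergence
gives $I(r)\sim\pi r\int_1^\infty u\dd u/g(u)$. If $\gamma=t_2=0$ then
\[
\int_\delta^1ug(u)\dd u=\frac{(1-\delta^2)(2-t_1)}4,\qquad
\frac1{g(u)}=\frac{1-\delta^2}{t_1u^2}+O(u^{-4}),
\]
and we conclude using
$\int_1^\infty u^{-2}\sin(\pi ru)\dd u\sim\pi r\log(1/r)$. \qed

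\end{document}
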